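# Extreme values of $L(1,\chi)$ beyond the random model in function fields

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Two classical problems on Dirichlet characters ask how large $L(1,\chi)$ can be, and how long the values $\chi(p)$ can remain equal to $1$. For a non-principal character of conductor $N$, the Riemann hypothesis for $L(s,\chi)$ gives $|L(1,\chi)|\le(2e^\gamma+o(1))\log\log N$ (Littlewood [10]), and a nonresidue $\ll\log^2N$ (Ankeny [2]). Neither bound is believed to be sharp.

If the $\chi(p)$ behave like independent random variables, then the least nonresidue is $\ll\log N\log\log N$, and
$$\max|L(1,\chi)|=e^\gamma\big(\log\log N+\log\log\log N+O(1)\big).$$
Predictions of this shape are due to Montgomery and Vaughan [12] and to Granville and Soundararajan [7], [8], and values of this size do occur [1]. Lamzouri [9] met the same gap for $\arg L(1,\chi)$. He asked whether the Riemann hypothesis bound or the random model describes the true extremes. Over $\mathbb F_q[t]$ with $q$ odd, Lumley [11] studied the distribution of $L(1,\chi)$ for quadratic characters and conjectured that the model gives the extreme values (see also [4]).

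In this paper we show that the random model is wrong for a basic family over $\mathbb F_q[t]$, the Artin–Schreier characters. For the least nonresidue in this family we find the true answer, up to the constant in the second term. It agrees with neither the model nor the Riemann hypothesis bound.

Fix a power $q$ of a prime $p$. When $p=2$ these characters are the quadratic characters, and Theorems 1 and 2 below give the following.

**Corollary 1.** *Let $q$ be even and $0<c<2/e$. For infinitely many $g$ there is a hyperelliptic curve of genus $g$ over $\mathbb F_q$ which has $2q^k+1$ points over $\mathbb F_{q^k}$ for every $k\le\log_qg+c\sqrt{\log_qg}$, and whose class number exceeds*
$$e^\gamma q^g\Big(\log_qg+c\sqrt{\log_qg}\Big).$$
*On the other hand, for every hyperelliptic curve over $\mathbb F_q$ of large genus $g$, some place of $\mathbb F_q(t)$ of degree at most $\log_qg+O(\sqrt{\log_qg})$ is inert.*

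In all three places the model predicts $\log_q\log_qg+O(1)$ as the second term.

We now set up the general problem. A *prime* $P$ is a monic irreducible polynomial, and $|P|=q^{\deg P}$. Let $\operatorname{Tr}_k$ be the trace from $\mathbb F_{q^k}$ to $\mathbb F_p$, and put $\psi(z)=e^{2\pi iz/p}$. For $f\in\mathbb F_q(t)$ and a prime $P$ of degree $k$ with a root $x$, define
$$\chi_f(P)=\psi(\operatorname{Tr}_kf(x)),$$
with $\chi_f(P)=0$ if $x$ is a pole of $f$. Put $L(s,\chi_f)=\prod_P(1-\chi_f(P)|P|^{-s})^{-1}$.

We call $f$ *non-degenerate* if it is not of the form $u^p-u+a$ with $u\in\mathbb F_q(t)$ and $a\in\mathbb F_q$. Its degree is the larger of the degrees of its numerator and denominator. Let $\nu(f)$ be the least degree of a prime with $\chi_f(P)\notin\{0,1\}$.

Let $\mathcal F_n$ be the set of non-zero polynomials of degree at most $n$ in which every exponent is prime to $p$. These are non-degenerate and give distinct characters. They are short interval characters, the function field analogues of the characters $a\mapsto a^{i\tau}$ with $|\tau|\le q^n$. Throughout the paper
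$$\ell=\log_qn,$$
which plays the role of $\log\log N$. For non-degenerate $f$ of degree at most $n$, Weil's theorem gives
$$|L(1,\chi_f)|\le(2+o(1))e^\gamma\ell,\qquad\nu(f)\le2\ell+O(1).\tag{1}$$

As $f$ varies over $\mathcal F_n$ and $n\to\infty$, we have $\chi_f(t)=1$, while the other values $\chi_f(P)$ become independent and uniformly distributed on the $p$-th roots of unity. Let $X(P)$ be random variables with this joint law, and put $L(1,X)=\prod_P(1-X(P)/|P|)^{-1}$. Among $|\mathcal F_n|\le q^n$ independent samples of $X$, with probability tending to $1$ none exceeds the bounds
$$|L(1,X)|\le e^\gamma\big(\ell+\log_q\ell+O(1)\big),\qquad\nu\le\ell+\log_q\ell+O(1)\tag{2}$$
(see Lemma 2.2). Our main result shows that many characters violate both.

**Theorem 1.** *Let $n$ be large.*

*(a) Fix $0<c<2/e$. At least $\exp(\exp(\sqrt\ell))$ polynomials $f\in\mathcal F_n$ satisfy*
$$\nu(f)>\ell+c\sqrt\ell\qquad\text{and}\qquad|L(1,\chi_f)|>e^\gamma\big(\ell+c\sqrt\ell\big).$$

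*(b) Fix $A>0$. There is $\delta=\delta(A,q)>0$ such that at least $\exp(n^\delta)$ polynomials $f\in\mathcal F_n$ satisfy these inequalities with $A\log\ell$ in place of $c\sqrt\ell$.*

So the least nonresidue can have norm $n\exp(c'\sqrt{\log n})$ for some $c'>0$, whereas the model allows only $O(n\log n)$.

The failure is also visible in the moments, which are the main tool in [7], [8] and [9]. The model suggests that they behave regularly up to order about $n\ell$, where a single sample begins to dominate. In fact they depart from the model earlier.

**Corollary 2.** *For large $n$ and $10(\log q)\,n\sqrt\ell\le s\le n\ell$ we have*
$$\frac1{|\mathcal F_n|}\sum_{f\in\mathcal F_n}|L(1,\chi_f)|^s\ge\exp\Big(\frac s{2\sqrt\ell}\Big)\,\mathbb E\,|L(1,X)|^s.$$

*Remark 1.* It is classical that $\operatorname{Tr}_kf$ can vanish identically for one value of $k$ close to $2\ell$. This happens for the Hermitian curve and for curves of the type studied by van der Geer and van der Vlugt [5]. One such degree changes $L(1,\chi_f)$ only by a factor $1+O(1/\ell)$, which is consistent with (2).

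For all degrees $k\le K$ at once, Gorodetsky and Kovaleva [6] note that one may take $f$ to be the product of the primes of degree at most $K$. This gives $K=\ell+O(1)$. Imposing one linear condition for each prime gives $K=\ell+\log_q\ell+O(1)$, in agreement with (2).

To prove Theorem 1 we use only exponents whose base $q$ digits have a small sum $w$. As in the theory of cyclic codes, and in [6], the function $\operatorname{Tr}_kx^j$ depends only on the digits of $j$ modulo $q^k-1$, up to rotation. The new point is that for sparse exponents each extra degree multiplies the number of linear conditions by about $1+w/\ell$, rather than by $q$. The best choice is $w\sim e\sqrt\ell$.

Our second result shows that $\sqrt\ell$ is the right order for the least nonresidue, for all Artin–Schreier characters.

**Theorem 2.** *There is an absolute constant $C$ such that, for $n$ large in terms of $q$ and every non-degenerate $f\in\mathbb F_q(t)$ of degree at most $n$,*
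$$\nu(f)\le\ell+C\sqrt\ell.$$
*The nonresidue can be chosen coprime to any given non-zero polynomial of degree at most $n$. If $f$ is a polynomial, then $\nu(f)\le\ell+2\sqrt\ell+O(1)$.*

By class field theory, a Dirichlet character of order $p$ modulo $Q$ agrees away from $Q$ with some $\chi_f$, where $f$ is non-degenerate and $\deg f\le\deg Q$. Hence the first bound holds for every Dirichlet character whose order is divisible by $p$ and whose modulus has degree $n$.

The two theorems also locate the point at which small primes generate the units modulo $t^n$. Weil's theorem gives $2\ell+O(1)$ for this problem (compare [15]).

**Corollary 3.** *Let $\kappa(n)$ be the least $K$ such that the primes $P\ne t$ of degree at most $K$ generate $(\mathbb F_q[t]/t^n)^\times$. Then*
$$\ell+\Big(\frac2e-o(1)\Big)\sqrt\ell\le\kappa(n)\le\ell+2\sqrt\ell+O(1).$$

*Remark 2.* The arguments rely on wild ramification. They do not decide the conjectures over $\mathbb Z$, or Lumley's conjecture for odd $q$. We also do not determine the leading constant in $\max|L(1,\chi_f)|$, and we prove no analogue of Theorem 1 for the argument.

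Implied constants may depend on $q$, and on $c$ and $A$ where these occur.

## 2. Bounds for $L(1,\chi_f)$ and for the random model

For $f\in\mathbb F_q(t)$ put
$$b_k(f)=q^{-k}\sum_x\psi(\operatorname{Tr}_kf(x)),$$
where $x$ runs over the elements of $\mathbb F_{q^k}$ that are not poles of $f$. If $x$ has minimal polynomial $P$, then
$$\psi(\operatorname{Tr}_kf(x))=\chi_f(P)^{k/\deg P}.\tag{2.1}$$

**Lemma 2.1.** *If $f$ is non-degenerate of degree at most $n$, then*
$$|b_k(f)|\le2nq^{-k/2}\qquad\text{and}\qquad\log L(1,\chi_f)=\sum_{k\ge1}\frac{b_k(f)}k.$$

*Proof.* The first statement is Weil's bound [16], in the form given for rational functions in [13, Theorem 2]. By (2.1) we have $\log L(s,\chi_f)=\sum_kb_k(f)q^{k(1-s)}/k$ for $\operatorname{Re}s>1$. By the first statement, this series converges for $\operatorname{Re}s>1/2$. ∎

The bounds (1) follow at once.

**Lemma 2.2.** *For $s\ge q$ we have $\mathbb E\,|L(1,X)|^s\le\big(e^\gamma(\log_qs+O(1))\big)^s$. Consequently there is a constant $C_0$ such that, for large integers $y$,*
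$$\operatorname{Prob}\big(|L(1,X)|>e^\gamma(y+C_0)\big)\le\exp(-q^y/y).$$

*Proof.* Let $y=\lfloor\log_qs\rfloor$. Since $\sum_{\deg P\mid k}\deg P=q^k$, we have
$$\prod_{\deg P\le y}\Big(1-\frac1{|P|}\Big)^{-1}=\exp\Big(\sum_{k\le y}\frac1k+O(q^{-y/2})\Big)=e^\gamma(y+O(1)).$$
If $\deg P>y$, then $|P|>s$ and $\mathbb EX(P)=0$, so
$$\mathbb E\,\big|1-X(P)/|P|\big|^{-s}=1+O(s^2/|P|^2).$$
The product of these factors is $\exp(O(s/y))$, which proves the first claim. The second follows from Markov's inequality with $s=q^y$. ∎

This gives the first part of (2). The second part holds because there are $\asymp q^K/K$ primes of degree at most $K$.

## 3. Estimates for exponents with small digit sum

Let $S(k,v)$ be the number of strings in $\{0,\dots,q-1\}^k$ with digit sum $v$.

**Lemma 3.1.** *For $1\le v\le k$ we have*
$$S(k,v-1)\le\frac v{k-v+1}S(k,v),\qquad S(k-1,v)\ge\Big(1-\frac vk\Big)S(k,v),\tag{3.1}$$
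*and for all $k,v\ge1$,*
$$\frac vkS(k,v)=\sum_{d=1}^{q-1}d\,S(k-1,v-d).\tag{3.2}$$

*Proof.* A string with sum $v-1$ has at least $k-v+1$ zeros. Changing one of them to $1$ gives a string with sum $v$, and each such string arises at most $v$ times. This proves the first inequality.

By symmetry, the last digit of a string with sum $v$ has mean $v/k$. This is (3.2). It also shows that the last digit is non-zero for a proportion at most $v/k$ of the strings, which gives the second inequality. ∎

**Proposition 3.2.** *Let $m,w,G$ be integers with $m$ large, $\sqrt m\le w\le m/10$ and $0\le G\le m$. Put $K=m+G$ and $\theta=w/(m-w)$. Let $\mathcal J$ be the set of positive integers $j<q^m$ with $j\equiv1\pmod q$ whose base $q$ digits have sum $w$. Let $\mathcal V$ be the $\mathbb F_q$-vector space of polynomials $f=\sum_{j\in\mathcal J}c_jt^j$ such that*
$$\operatorname{Tr}_kf(x)=0\quad\text{for all }k\le K\text{ and all }x\in\mathbb F_{q^k}.$$
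*Then*
$$\dim\mathcal V\ge\frac wmS(m,w)\Big((1-\theta)^2-(1+O(\theta))\frac m{w^2}e^{\theta G}\Big).$$

*Proof.* **Step 1: the unknowns.** We have $|\mathcal J|=S(m-1,w-1)$. By (3.2) and (3.1),
$$\frac wmS(m,w)\le S(m-1,w-1)\sum_{d\ge1}d\,\theta^{d-1}=\frac{|\mathcal J|}{(1-\theta)^2}.\tag{3.3}$$

**Step 2: the conditions in degree $k$.** For $j\in\mathcal J$ let $j_k\in[1,q^k-1]$ be congruent to $j$ modulo $q^k-1$. Then $x^j=x^{j_k}$ on $\mathbb F_{q^k}$. We obtain $j_k$ from $j$ by repeatedly replacing $a+bq^k$, where $0\le a<q^k$, by $a+b$. This never increases the digit sum. Hence $j_k$ is a string of $k$ digits with sum between $1$ and $w$.

Multiplication by $q$ modulo $q^k-1$ rotates this string. Also $\operatorname{Tr}_k(cx^{qj})=\operatorname{Tr}_k(cx^j)$ for $c\in\mathbb F_q$. Therefore $\operatorname{Tr}_kf$ vanishes identically provided that
$$\sum_{j\in\mathcal J:\ j_k\in\mathcal O}c_j=0$$
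for each rotation class $\mathcal O$. Let $N_k$ be the number of rotation classes of strings of length $k$ with sum in $[1,w]$. We have shown that
$$\dim\mathcal V\ge|\mathcal J|-\sum_{k\le K}N_k.\tag{3.4}$$

**Step 3: counting the conditions.** By (3.1),
$$S(K,v-1)\le\theta\,S(K,v)\qquad(1\le v\le w).\tag{3.5}$$
A string fixed by a non-trivial rotation is determined by its least period $d\le k/2$ and its first $d$ digits. These digits have sum at most $w/2$. The number of such strings, over all $k\le K$, is therefore at most
$$K^2\sum_{v\le w/2}S(K,v)\le2K^2\theta^{w/2}S(K,w)\ll\frac\theta wS(K,w),$$
because $K\le2w^2$ and $\theta\le1/9$. Every other class has $k$ elements, so these classes contribute at most $\sum_{v=1}^w\sum_{k\le K}S(k,v)/k$.

Fix $v$. By (3.2),
$$\sum_{k\le K}\frac{S(k,v)}k=\frac1v\sum_{d=1}^{q-1}d\,S_d,\qquad\text{where}\quad S_d=\sum_{k\le K}S(k-1,v-d).$$
Here $S_d$ counts the strings of length $K$ and sum $v$ whose last non-zero digit is $d$. Thus $\sum_dS_d=S(K,v)$. Changing that digit to $1$ and using (3.5) shows that $S_d\le\theta^{d-1}S(K,v)$. It follows that
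$$\sum_{k\le K}\frac{S(k,v)}k\le(1+O(\theta))\frac{S(K,v)}v.$$
We sum over $v=w-i$, using (3.5) and the inequality $w/(w-i)\le i+1$ for $0\le i<w$. This gives
$$\sum_{k\le K}N_k\le(1+O(\theta))\frac{S(K,w)}w.\tag{3.6}$$

Finally, the second inequality in (3.1) gives
$$S(K,w)\le(1-w/m)^{-G}S(m,w)=(1+\theta)^GS(m,w)\le e^{\theta G}S(m,w).$$
Together with (3.3), (3.4) and (3.6), this proves the proposition. ∎

## 4. The least nonresidue

We shall express the trace in a large degree through traces in smaller degrees, by deleting digits. The first two lemmas are combinatorial.

Fix $m\ge1$. Give each subset $J\subset\mathbb Z/k\mathbb Z$ the induced cyclic order. If $|J|\ge m$, a *window* of $J$ is an ordered $m$-tuple of consecutive elements of $J$. Let $[J]$ be the sum of the $|J|$ windows of $J$ in the free abelian group on ordered $m$-tuples.

The cancellation in the next lemma is the familiar one for sums of functions that each omit a variable, as in [3].

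**Lemma 4.1.** *Let $B\subset J$ have $w$ elements, and suppose that $|J|>m+w$. If every set of $|J|-m-w$ consecutive elements of $J$ meets $B$, then*
$$\sum_{I\subset B}(-1)^{|I|}[J\setminus I]=0.$$

*Proof.* Let $W$ be a window of one of the sets $J\setminus I$. Let $\Gamma$ be the arc of $J$ running from the first entry of $W$ to the last. It consists of the entries of $W$ and some elements of $B$, so $|\Gamma|\le m+w$. By hypothesis some $b\in B$ lies outside $\Gamma$.

For $I'\subset B$, the tuple $W$ is a window of $J\setminus I'$ exactly when $\Gamma\setminus I'$ is the set of entries of $W$. This condition does not depend on whether $b\in I'$. So the occurrences of $W$ cancel in pairs. ∎

**Lemma 4.2.** *Let $m$ be large, let $G\ge10\sqrt m$ be an integer, and put $K=m+G$. Suppose that $K<k\le\min(3m,K+G/4)$. Then $[\mathbb Z/k\mathbb Z]$ is an integer linear combination of at most $(G^2/m)^{9m/G}$ elements $[J]$ with $m\le|J|\le K$.*

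*Proof.* Let $w=\lceil2k/G\rceil$. Since $k>G$, we have
$$G/3\le k/w\le G/2,\qquad2m/G\le w\le9m/G\le0.09\,G.$$
Divide $\mathbb Z/k\mathbb Z$ into $w$ arcs, each of size $\lfloor k/w\rfloor$ or $\lceil k/w\rceil$. For $\mathbf d=(d_1,\dots,d_w)$, let $J(\mathbf d)$ be obtained by deleting the first $d_i$ elements of the $i$-th arc, for each $i$.

Suppose that $|J(\mathbf d)|>K$. Then $\sum d_i<G/4$, so each arc retains an element. Let $B$ consist of the first remaining element of each arc. Any $\lceil k/w\rceil$ consecutive elements of $J(\mathbf d)$ meet $B$, and
$$\lceil k/w\rceil\le G/2+1\le G-w<|J(\mathbf d)|-m-w.$$
By Lemma 4.1, $[J(\mathbf d)]$ is a signed sum of the $[J(\mathbf d+\mathbf e)]$ with $\mathbf 0\ne\mathbf e\in\{0,1\}^w$.

We start from $\mathbf d=\mathbf 0$ and apply this repeatedly. In the end $[\mathbb Z/k\mathbb Z]$ is an integer combination of elements $[J(\mathbf d)]$ with $K-w<|J(\mathbf d)|\le K$. These sets have at least $m$ elements, and they satisfy $\sum d_i\le G/4+w$. The number of possible $\mathbf d$ is at most
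$$\binom{\lfloor G/4\rfloor+2w}w\le\Big(\frac{2G}w\Big)^w\le\Big(\frac{G^2}m\Big)^{9m/G}.\qquad∎$$

We apply this to linear operators. Let $\mathbb F$ be an algebraic closure of $\mathbb F_q$, let $H=\mathbb F^q$, and let $T$ be a linear operator on $H^{\otimes m}$. For an $m$-tuple $W$ of distinct elements of $\mathbb Z/k\mathbb Z$, let $T_W$ be the operator on $H^{\otimes k}$ which acts by $T$ on the factors indexed by $W$, in that order, and trivially on the others. For $k\ge m$ define
$$\rho_k=q^{-k}\operatorname{rank}\sum_{r\in\mathbb Z/k\mathbb Z}T_{(r,r+1,\dots,r+m-1)}.$$

**Lemma 4.3.** *There is an absolute constant $C_1\ge1$ such that, for large $m$ and every $T$,*
$$\rho_{3m}\le e^{C_1\sqrt m}\max_{m\le j\le m+\lceil10\sqrt m\rceil}\rho_j.$$

*Proof.* Extend $W\mapsto T_W$ additively. After relabelling the factors, the image of $[J]$ is the operator defining $\rho_{|J|}$, tensored with an identity. So it has rank $q^k\rho_{|J|}$.

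Put $R(G)=\max\{\rho_j:m\le j\le\min(3m,m+G)\}$. Rank is subadditive and does not increase under scalar multiplication. Hence Lemma 4.2 gives, for $G\ge10\sqrt m$,
$$R(G+\lfloor G/4\rfloor)\le(G^2/m)^{9m/G}R(G).$$
Let $G_0=\lceil10\sqrt m\rceil$ and $G_{i+1}=G_i+\lfloor G_i/4\rfloor$. The numbers $u_i=G_i/\sqrt m$ satisfy $u_i\ge10(6/5)^i$. The product of all the factors above is therefore at most
$$\exp\Big(18\sqrt m\sum_{i\ge0}\frac{\log u_i}{u_i}\Big)\le e^{C_1\sqrt m}.\qquad∎$$

The next lemma says that multiplication by a rational function changes only the low digits of an exponent, up to an error of small rank.

**Lemma 4.4.** *Let $F\in\mathbb F_q(t)$ have degree at most $D<q^m$, and give $F$ the value $0$ at its poles. Let $\mu_k$ be the proportion of $x\in\mathbb F_{q^k}$ for which*
$$h_k(x):=\sum_{r=0}^{k-1}F(x^{q^r})\ne0.$$
*Then there is an operator $T$ on $H^{\otimes m}$ such that $|\rho_k-\mu_k|\le2kD/q^m$ for all $k\ge m$.*

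*Proof.* Write $F=U/V$ in lowest terms, and choose $\alpha\in\mathbb F$ with $V(\alpha)\ne0$. Identify $H^{\otimes m}$ with $\mathbb F[Z]/((Z-\alpha)^{q^m})$, by matching $Z^e$, for $0\le e<q^m$, with the basis tensor indexed by the digits of $e$. Let $M_U$ and $M_V$ be multiplication by $U$ and $V$ on this ring. Then $M_V$ is invertible, and we put $T=M_UM_V^{-1}$.

In the same way, identify $H^{\otimes k}$ with $\mathbb F[Z]/(Z^{q^k}-Z)$. This is the ring of functions $\mathbb F_{q^k}\to\mathbb F$, and multiplication by $h_k$ on it has rank $\mu_kq^k$.

Let $E$ be the span of the monomials $Z^e$ with $0\le e<q^k$ and $(e\bmod q^m)<q^m-D$. It has codimension $Dq^{k-m}$. Multiplying $\varphi\in E$ by $U$ or $V$ causes no carry out of the lowest $m$ digits. Hence
$$U\varphi=(M_U\otimes1)\varphi,\qquad V\varphi=(M_V\otimes1)\varphi.$$
Let $E'$ consist of those $\varphi\in E$ that vanish at the roots of $V$ in $\mathbb F_{q^k}$. Its codimension in $H^{\otimes k}$ is at most $2Dq^{k-m}$. For $\varphi\in E'$ we have
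$$(T\otimes1)(V\varphi)=U\varphi=F\cdot V\varphi.$$
Since $M_V\otimes1$ is invertible, $T\otimes1$ agrees with multiplication by $F$ on a subspace of codimension at most $2Dq^{k-m}$.

The ring automorphism $\varphi(Z)\mapsto\varphi(Z^q)$ rotates the $k$ digits by one place. Conjugating by its $r$-th power shows that $T_{(r,\dots,r+m-1)}$ differs from multiplication by $F(x^{q^r})$ by an operator of rank at most $2Dq^{k-m}$. Summing over $r$ completes the proof. ∎

*Proof of Theorem 2.* Write $q=p^a$ and put $F=f+f^p+\dots+f^{p^{a-1}}$. This has the same poles as $f$ and degree at most $qn$. Away from the poles, $h_k(x)=\operatorname{Tr}_kf(x)$, and at the poles $h_k(x)=0$. Applying Lemma 2.1 to the non-zero $\mathbb F_p$-multiples of $f$, we get
$$\mu_k\ge1-\frac1p-3nq^{-k/2}.\tag{4.1}$$

**Case 1: general $f$.** Take $m=\lceil\ell+4C_1\sqrt\ell\rceil$, so that $m\le2\ell$ for large $n$. Lemma 4.4 gives an operator $T$ such that, for $m\le k\le3m$,
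$$|\rho_k-\mu_k|\le6mq\cdot q^{-4C_1\sqrt\ell}=o\big(e^{-2C_1\sqrt\ell}\big).$$
By (4.1) we have $\rho_{3m}\ge1/3$. Lemma 4.3 then gives some $j$ with $m\le j\le m+\lceil10\sqrt m\rceil$ and
$$\mu_j\ge\tfrac14e^{-2C_1\sqrt\ell}.$$
Since $q^j\ge n\,2^{4C_1\sqrt\ell}$, more than $n$ elements $x\in\mathbb F_{q^j}$ are not poles of $f$ and have $\operatorname{Tr}_jf(x)\ne0$. One of them is not a root of the given polynomial. By (2.1), its minimal polynomial $P$ has $\chi_f(P)\notin\{0,1\}$, and $\deg P\le j\le\ell+C\sqrt\ell$.

**Case 2: $f$ is a polynomial.** Take $m=\lfloor\ell\rfloor+2$, so that $\deg F<q^m$. Write
$$F(Z)=\Phi(Z,Z^q,\dots,Z^{q^{m-1}}),$$
where $\Phi$ has degree less than $q$ in each variable. For $k\ge m$ put
$$\Phi_k=\sum_{r\in\mathbb Z/k\mathbb Z}\Phi(Y_r,\dots,Y_{r+m-1}),$$
with indices taken modulo $k$. This also has degree less than $q$ in each variable. The substitution $Y_i=Z^{q^i}$, for $0\le i<k$, turns it into a polynomial of degree less than $q^k$ representing $h_k$, and sends distinct monomials to distinct powers of $Z$. Hence $h_k$ vanishes identically if and only if $\Phi_k=0$.

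Let $K=\lceil m+2\sqrt m+6\rceil$, and suppose that $\nu(f)>K$. Then $\Phi_k=0$ for $m\le k\le K$. We show by induction that $\Phi_k=0$ for all $k>K$.

Put $w=\lceil\sqrt k\rceil$. The choice of $K$ ensures that $k-m\ge2\sqrt k+2\ge2w$. Choose a set $B$ of $w$ elements of $\mathbb Z/k\mathbb Z$ which meets every set of $w$ consecutive elements. Then Lemma 4.1 applies with $J=\mathbb Z/k\mathbb Z$. We apply to it the additive map $(i_1,\dots,i_m)\mapsto\Phi(Y_{i_1},\dots,Y_{i_m})$. This expresses $\Phi_k$ as a signed sum of polynomials $\Phi_j$ with $m\le j<k$, in relabelled variables. So $\Phi_k=0$.

This contradicts (4.1) for large $k$. Hence $\nu(f)\le K=\ell+2\sqrt\ell+O(1)$. ∎

## 5. Constructing large values of $L(1,\chi)$

Proposition 3.2 controls the primes of small degree. To make sure that the remaining primes do not cancel the gain, we average and use positivity, as in the work of [1] and [8] over $\mathbb Z$.

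**Lemma 5.1.** *Let $n$ be large, and let $K$ be an integer with $\ell\le K\le2\ell$. Let $\mathcal V\subset\mathcal F_n\cup\{0\}$ be an additive group such that $\operatorname{Tr}_kf$ vanishes on $\mathbb F_{q^k}$ for all $f\in\mathcal V$ and $k\le K$. Then at least $|\mathcal V|/(3\ell)-1$ non-zero $f\in\mathcal V$ satisfy*
$$|L(1,\chi_f)|\ge e^\gamma(K-4).$$

*Proof.* For $f\in\mathcal V$ put
$$\beta(f)=\operatorname{Re}\sum_{K<k\le3\ell}\frac{b_k(f)}k,$$
so that $|\beta(f)|\le\log3<2$. We have $b_k(f)=1$ for $k\le K$, and $\sum_{k\le K}1/k\ge\log K+\gamma$. So for $f\ne0$, Lemma 2.1 gives
$$\log|L(1,\chi_f)|\ge\log K+\gamma+\beta(f)-O(n^{-1/2}).\tag{5.1}$$

For fixed $k$ and $x$, the map $f\mapsto\psi(\operatorname{Tr}_kf(x))$ is a character of $\mathcal V$, so its mean is $0$ or $1$. The mean of $\beta$ over $\mathcal V$ is therefore non-negative. If $\eta$ is the proportion of $f\in\mathcal V$ with $\beta(f)\ge-1/\ell$, it follows that $2\eta-(1-\eta)/\ell\ge0$. Hence $\eta\ge1/(3\ell)$. For the non-zero $f$ among these, (5.1) gives
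$$|L(1,\chi_f)|\ge e^\gamma K(1-2/\ell)\ge e^\gamma(K-4).\qquad∎$$

*Proof of Theorem 1.* We apply Proposition 3.2 with $m=\lfloor\ell\rfloor$. The exponents in $\mathcal J$ are prime to $p$ and less than $n$, so $\mathcal V\subset\mathcal F_n\cup\{0\}$. Every non-zero $f\in\mathcal V$ has $\nu(f)>K$. We shall use the bound $S(m,w)\ge\binom mw\ge(m/w)^w$.

(a) Fix $c_1$ with $c<c_1<2/e$. Take $w=\lceil e\sqrt m\rceil$ and $G=\lceil c_1\sqrt m\rceil$. As $n\to\infty$ we have $\theta\to0$ and
$$\frac m{w^2}e^{\theta G}\longrightarrow\exp(ec_1-2)<1.$$
Hence $\dim\mathcal V\gg(m/w)^{w-1}$, which exceeds $\exp(2\sqrt\ell)$ for large $n$. Also $K-4>\ell+c\sqrt\ell$. The result follows from Lemma 5.1.

(b) Put $\lambda=1/(10(A+1))$. Take $w=\lfloor\lambda m\rfloor$ and $G=\lceil(A+1)\log m\rceil$. Then $\theta\le10\lambda/9$, so
$$\frac m{w^2}e^{\theta G}\ll m^{-8/9}.$$
Hence $\dim\mathcal V\gg\lambda^{-\lambda m}$, which is at least a fixed positive power of $n$. Also $K-4>\ell+A\log\ell$. We conclude by Lemma 5.1 again. ∎

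*Proof of Corollary 1.* We use standard facts on Artin–Schreier curves [14]. Take $f$ from Theorem 1(a). The curve $y^2+y=f(t)$ has genus $g=(\deg f-1)/2<n$, and one point at infinity. Its class number is $q^gL(1,\chi_f)$.

For $k<\nu(f)$, each $x\in\mathbb F_{q^k}$ lies under two points of the curve over $\mathbb F_{q^k}$. Since $\nu(f)\to\infty$ with $n$, so does $g$. As $\log_qg\le\ell$, the first assertion follows.

Conversely, every hyperelliptic curve of genus $g$ over $\mathbb F_q$ has a model $y^2+y=f(t)$ with $f$ non-degenerate and $\deg f\le2g+1$. A prime with $\chi_f(P)=-1$ is inert, so the second assertion follows from Theorem 2. ∎

*Proof of Corollary 2.* We keep a single term of the sum, supplied by Theorem 1(a) with $c=0.7$. Since $|\mathcal F_n|\le q^n$ and $s\le n\ell$, Lemma 2.2 shows that the ratio of the two moments is at least
$$q^{-n}\Big(\frac{\ell+0.7\sqrt\ell}{\ell+\log_q\ell+O(1)}\Big)^s\ge\exp\Big(\frac{0.6\,s}{\sqrt\ell}-n\log q\Big)\ge\exp\Big(\frac s{2\sqrt\ell}\Big).\qquad∎$$

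*Proof of Corollary 3.* For $f\in\mathcal F_{n-1}$ and a polynomial $M$ coprime to $t$, put
$$\chi_f^*(M)=\psi\Big(\operatorname{Tr}_1\sum_{M(x)=0}f(1/x)\Big),$$
where roots are counted with multiplicity. By Newton's identities this depends only on $M$ modulo $t^n$. So it defines a character of $\mathcal G=(\mathbb F_q[t]/t^n)^\times$.

The map $x\mapsto1/x$ permutes the primes $P\ne t$ of each degree, and $\chi_f(t)=1$. Hence the least degree of a prime $P\ne t$ with $\chi_f^*(P)\ne1$ is $\nu(f)$. In particular the $\chi_f^*$ are distinct and have order $p$.

The $p$-th powers in $\mathcal G$ are the units that are polynomials in $t^p$. Thus $|\mathcal G/\mathcal G^p|=|\mathcal F_{n-1}|+1$, and the $\chi_f^*$ are all the characters of order $p$. A character of any other prime order factors through $\mathbb F_q^\times$, and so is non-trivial at some prime $t+a$ with $a\ne0$.

Every proper subgroup of $\mathcal G$ lies in the kernel of a character of prime order. Therefore
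$$\kappa(n)=\max_{f\in\mathcal F_{n-1}}\nu(f),$$
and the corollary follows from Theorems 1 and 2. ∎
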